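\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{remark}[theorem]{Remark}
\def\C{\mathbb{C}}
\def\K{\mathbb{K}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\G{\Gamma}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Generic non-degeneracy via Sard's theorem]{Generic non-degeneracy of a two-atomic dispersion relation via Sard's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The spectral edge conjecture predicts that the extrema of the band functions of a generic periodic operator belong to a single band, are isolated, and are non-degenerate. Do, Kuchment, and Sottile established it for the weighted Laplacian on the maximal two-atomic $\Z^2$-periodic graph with nearest cell interaction. Their proof combines Bernstein's theorem, a mixed volume calculation, and a computer count of $32$ critical points.

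We give a short proof that needs none of these. A suitable change of the edge weights adds $t_1(1-\cos k_1)+t_2(1-\cos k_2)$ to both band functions, and by Sard's theorem almost every such perturbation of any smooth function is a Morse function. The same argument handles the complex critical points.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Dispersion relation and spectrum}
Floquet theory decomposes a $\Z^n$-periodic self-adjoint elliptic or difference operator $L$ into operators $L(k)$ with discrete spectra, indexed by the \textbf{quasimomentum} $k\in\R^n/2\pi\Z^n$ (see \cite{BerKuc,Kuch}). Their eigenvalues $\lambda_1(k)\le\lambda_2(k)\le\dotsb$ are the \textbf{band functions}, whose graphs make up the \textbf{dispersion relation}. The spectrum $\sigma(L)$ is the union of the ranges of the band functions, and its boundary points are the \textbf{spectral edges}.

\subsection{The spectral edge conjecture}
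Effective masses, Liouville theorems, and Green's function asymptotics all require the dispersion relation to be parabolic at a spectral edge. This is expected to be the typical behavior \cite[Conjecture 5.25]{Kuch}.

\begin{conjecture}\label{Con:edge}
For generic values of the parameters of the operator,
\begin{enumerate}
\item every extremal value belongs to only one band function;
\item the points of extremum are isolated;
\item the Hessian is non-degenerate at each of these points.
\end{enumerate}
\end{conjecture}

For Schr\"odinger operators in $\R^n$, Klopp and Ralston \cite{KR} proved (1) at spectral edges, and Filonov and Kachkovskiy \cite{FK} proved (2) for global extrema when $n=2$. Tao and Yang \cite{TY} have recently obtained all three statements at spectral edges for a residual set of potentials.

\subsection{Discrete version}
On a periodic graph the conjecture can fail if only the potential varies \cite{FK}. When the edge weights vary too, it is open in general (see \cite{RST}). Do, Kuchment, and Sottile \cite{DKS} proved it for a two-atomic graph with nine weights. They bounded the number of isolated complex critical points by a mixed volume, equal to $32$, and found by computer algebra an operator with $32$ non-degenerate ones. Faust and Sottile \cite{FS24} extended this method to other graphs using toric geometry, again with a computed example as input. In \cite{FS25} they treated by hand two infinite families whose critical points all have $k\in\pi\Z^n$. The graph of \cite{DKS} does not have this property, and we know of no earlier proof for it that is free of machine computation.

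The proof given here rests on the observation that two of the nine parameters enter $L(k)$ only through a scalar matrix. They shift the band functions by cosines, so one can adapt the classical proof that a generic linear perturbation of a function is Morse \cite[Ch.~1, \S7]{GP}. No result of \cite{DKS,FS24,FS25,TY} is used.

\subsection{The structure of the paper}
Section \ref{S:discrete} fixes notation and states the standard facts that we need. Section \ref{S:cos} contains the lemma on perturbation by cosines. The theorem of \cite{DKS} is stated in Section \ref{S:example} and proved in Section \ref{S:proof}. Section \ref{S:complex}, which is not needed for that proof, recovers the complex statement also obtained in \cite{DKS}. Section \ref{S:remarks} discusses other graphs.

\section{Description of the discrete case}\label{S:discrete}

A graph is \textbf{periodic} if $\Z^n$ acts on it freely, with finitely many orbits of vertices and edges. Given real weights $\alpha$ on the edges, constant on orbits, put
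\[
 (L_\alpha f)(x)=\sum_{y\sim x}\alpha(xy)\bigl(f(x)-f(y)\bigr).
\]
The finite matrix $L_\alpha(k)$ is the restriction of $L_\alpha$ to the functions satisfying $f(x+\gamma)=e^{ik\cdot\gamma}f(x)$ for $\gamma\in\Z^n$. A function is \textbf{Morse} if its Hessian is invertible at every critical point. A \textbf{null set} is a set of Lebesgue measure zero.

Apart from calculus and Fubini's theorem, the proof uses two textbook results.

\smallskip
\noindent\textbf{Sard's theorem} \cite{GP}. The critical values of a smooth map of manifolds form a null set. In particular, the image of a manifold of lower dimension is null.

\smallskip
\noindent\textbf{The Tarski--Seidenberg theorem} \cite[Theorem 2.2.1]{BCR}. Call a subset of $\R^m$ semialgebraic if it is a finite union of sets defined by polynomial equations and strict inequalities. Then coordinate projections of semialgebraic sets are semialgebraic.

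\smallskip
A null semialgebraic set lies in a proper algebraic subset. Indeed, each of its non-empty pieces must involve a non-trivial equation, since otherwise that piece would be open.

\section{Perturbation by cosines}\label{S:cos}

Let $\K$ be $\R$ or $\C$. The case $\K=\C$ is used only in Section \ref{S:complex}.

\begin{lemma}\label{L:cos}
Let $f\colon U\to\K$ be a smooth function on an open set $U\subset\K^n$, holomorphic if $\K=\C$. Then for almost every $t\in\K^n$ the function
\[
 f_t(k)=f(k)-\sum_{j=1}^n t_j\cos k_j
\]
is Morse.
\end{lemma}

\begin{proof}
Choose $J\subset\{1,\dots,n\}$ and fix a value $k_j\in\pi\Z$ for each $j\notin J$. Let $F$ consist of the points of $U$ that have these coordinates and satisfy $\sin k_j\ne0$ for $j\in J$. We view $F$ as an open subset of $\K^J$. Countably many such sets cover $U$, so it suffices to consider the critical points in one of them.

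Define $g\colon F\to\K^J$ by $g_j=-\partial_jf/\sin k_j$. On $F$ we have
\[
 \partial_jf_t=(t_j-g_j)\sin k_j,\qquad j\in J.
\]
So a critical point $k\in F$ of $f_t$ satisfies $g(k)=t_J:=(t_j)_{j\in J}$, and at such a point the $J\times J$ block of $\Hess f_t$ is
\[
 H=-\diag(\sin k_j)_{j\in J}\; Dg(k).
\]
By Sard's theorem, almost every $t_J$ is a regular value of $g$. Fix one. Then $g^{-1}(t_J)$ is discrete, hence countable, and $\det H\neq0$ at each of its points. (If $J$ is empty, $F$ is at most one point and we set $\det H=1$.)

At each of these points,
\[
 \det\Hess f_t(k)=\det\bigl(\Hess f(k)+\diag(t_j\cos k_j)\bigr)
\]
is a polynomial in the remaining variables $(t_j)_{j\notin J}$. Since $\cos k_j=\pm1$ for $j\notin J$, the coefficient of $\prod_{j\notin J}t_j$ in it is $\pm\det H\neq0$. Almost every $(t_j)_{j\notin J}$ avoids the zeros of these countably many non-zero polynomials. The set of $t$ for which $f_t$ has a degenerate critical point in $F$ is $\sigma$-compact, hence measurable, so it is null by Fubini's theorem.
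\end{proof}

Critical points are also sorted by their vanishing sines in \cite{FS25}, for sparse dispersion polynomials. The distinction between directions in which a perturbation moves the gradient and those in which it changes only the Hessian appears, for Schr\"odinger operators, in \cite{TY}.

\section{The two-atomic example}\label{S:example}

The graph $\G$ of \cite[Section 4]{DKS} has vertices $a_\gamma,b_\gamma$ for $\gamma\in\Z^2$. It has all possible edges within a cell and between adjacent cells. These fall into nine orbits, whose weights we name as follows:
\[
\begin{array}{lll}
 a_\gamma\sim a_{\gamma+e_j} &\text{with weight } p_j, & j=1,2,\\[2pt]
 b_\gamma\sim b_{\gamma+e_j} &\text{with weight } q_j, & j=1,2,\\[2pt]
 a_\gamma\sim b_{\gamma+\delta} &\text{with weight } r_\delta, & \delta\in\{0,\pm e_1,\pm e_2\}.
\end{array}
\]
Thus $\alpha=(p,q,r)\in\R^9$, and there are two band functions $\lambda_1\le\lambda_2$. The weights in \cite{DKS} are non-negative; we allow any signs.

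\begin{theorem}\label{T:main}
For all $\alpha$ outside a proper algebraic subset of $\R^9$:
\begin{enumerate}
\item[(i)] $\lambda_1(k)<\lambda_2(k)$ for every $k$, and both functions are smooth;
\item[(ii)] $\lambda_1$ and $\lambda_2$ are Morse functions;
\item[(iii)] $\lambda_1$ and $\lambda_2$ have no common critical value.
\end{enumerate}
In particular, $L_\alpha$ satisfies all three conditions of Conjecture \ref{Con:edge}.
\end{theorem}

\begin{remark}\label{R:single}
Conditions (2) and (3) follow from (ii), and condition (1) from (i) and (iii). In particular, a spectral edge is attained by exactly one band function, because it is an extremal value of any band function that attains it. When the bands overlap, an extremal value of one band function can be a regular value of the other. This cannot be excluded: for all $\alpha$ near $p_j=q_j=1$, $r=0$, one has $\min\lambda_1\le\min\lambda_2<\max\lambda_1$.
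\end{remark}

\section{Proof of Theorem \ref{T:main}}\label{S:proof}

\subsection{Analytic reduction}
Introduce new linear coordinates on $\R^9$:
\begin{gather*}
 t_j=p_j+q_j,\qquad w_j=p_j-q_j,\\
 u_0=r_0,\qquad u_j=r_{e_j}+r_{-e_j},\qquad v_j=r_{e_j}-r_{-e_j}\qquad(j=1,2).
\end{gather*}
Write $\alpha=(t,\beta)$, where $\beta=(u,v,w)\in\R^7$. With sums over $j=1,2$, set
\begin{align*}
 X&=u_0+\sum u_j\cos k_j, & Y&=\sum v_j\sin k_j,\\
 Z&=\sum w_j(1-\cos k_j), & T&=u_0+u_1+u_2+\sum t_j(1-\cos k_j).
\end{align*}
The diagonal entries of $L_\alpha(k)$ are $\sum_\delta r_\delta+2\sum p_j(1-\cos k_j)$ and the same expression with $q_j$ in place of $p_j$. The off-diagonal entries are $-\sum_\delta r_\delta e^{\pm ik\cdot\delta}$. Therefore
\[
 L_\alpha(k)=\begin{pmatrix}T+Z&-X-iY\\-X+iY&T-Z\end{pmatrix},
\]
and
\begin{equation}\label{E:bands}
 \lambda_1=T-R,\qquad \lambda_2=T+R,\qquad R:=\sqrt{X^2+Y^2+Z^2}.
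\end{equation}
The essential point is that \emph{$R$ does not depend on $t$}.

\subsection{The bands do not touch}
Touching imposes three conditions on two quasimomenta. This is the count of von Neumann and Wigner \cite{vNW}, and here it is easy to justify.

\begin{lemma}\label{L:touch}
For almost every $\beta\in\K^7$, the functions $X,Y,Z$ have no common zero $k\in\K^2$.
\end{lemma}

\begin{proof}
Let $k$ be a common zero. If $\sin k_1=\sin k_2=0$, then $\beta$ lies on one of the four hyperplanes $u_0\pm u_1\pm u_2=0$. Otherwise $\sin k_j\ne0$ for some $j$, and then $\cos k_j\neq1$. The equations $X=Y=Z=0$ now express $u_0,v_j,w_j$ as smooth functions of $k$ and the other four coordinates of $\beta$. For each $j$, these $\beta$ thus lie in a smooth image of an open subset of $\K^6$, which is null in $\K^7$.
\end{proof}

Fix $\beta\in\R^7$ outside this null set. Then $R$ is positive and smooth, so (i) holds for every $t$.

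\subsection{The critical points are non-degenerate}
By \eqref{E:bands}, each band function is a constant plus $\pm R(k)-t_1\cos k_1-t_2\cos k_2$. Lemma \ref{L:cos} with $f=\pm R$ gives (ii) for almost every $t$.

\subsection{The bands share no critical value}
By \eqref{E:bands},
\[
 \lambda_1(k)-\lambda_2(k')=\bigl(R(k)+R(k')\bigr)\bigl(G_t(k,k')-1\bigr),
\]
where
\[
 G_t(k,k')=\frac{\sum t_j(\cos k_j'-\cos k_j)}{R(k)+R(k')}.
\]
If (iii) fails, the difference $\lambda_1(k)-\lambda_2(k')$ vanishes together with its gradient at some $(k,k')$. Then $1$ is a critical value of $G_t$. Since $G_t$ is linear in $t$, for $t=\rho\theta$ with $\rho>0$ and $|\theta|=1$ this says that $1/\rho$ is a critical value of $G_\theta$. By Sard's theorem, for each $\theta$ such $\rho$ form a null set. Fubini's theorem in polar coordinates gives (iii) for almost every $t$.

\subsection{The exceptional set is contained in an algebraic one}
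Let $B\subset\R^9$ be the set where one of (i)--(iii) fails. Regard $\cos k_j$, $\sin k_j$, and $R$ as real variables subject to
\[
 \cos^2k_j+\sin^2k_j=1,\qquad R^2=X^2+Y^2+Z^2,\qquad R\ge0,
\]
and do likewise for $k'$. Where $R>0$, the band functions and their derivatives are rational in these variables and $\alpha$. Hence $B$ is a projection of a semialgebraic set, and so is semialgebraic. This also justifies the measurability needed for Fubini's theorem.

We have shown that for almost every $\beta$, the point $(t,\beta)$ lies outside $B$ for almost every $t$. So $B$ is null, and therefore lies in a proper algebraic subset. \qed

\section{Complex critical points}\label{S:complex}

The argument in \cite{DKS} also covers complex weights and quasimomenta, and so does ours. Put
\[
 \Phi(k,\lambda)=\det(L_\alpha(k)-\lambda I)=(\lambda-T)^2-\Delta,\qquad \Delta:=X^2+Y^2+Z^2.
\]

\begin{theorem}\label{T:complex}
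For all $\alpha$ outside a proper algebraic subset of $\C^9$, every solution $(k,\lambda)\in\C^2\times\C$ of $\Phi=0$, $\nabla_k\Phi=0$ satisfies $\partial_\lambda\Phi\neq0$ and $\det\Hess_k\Phi\ne0$.
\end{theorem}

The statement is unchanged if $k$ is replaced by the Floquet multipliers $z_j=e^{ik_j}$ used in \cite{DKS}.

\begin{proof}
Differentiating $\Delta$ along the rescalings of $u$, $v$, and $w$ gives $2X^2$, $2Y^2$, and $2Z^2$. Hence $\nabla_\beta\Delta\neq0$ on
\[
 S=\{(k,\beta)\in\C^2\times\C^7\mid \Delta=0,\ (X,Y,Z)\ne0\}.
\]
So $S$ is a manifold, and its points with $\nabla_k\Delta=0$ are critical for the projection $S\to\C^7$. By Sard's theorem and Lemma \ref{L:touch}, for almost every $\beta$ the functions $\Delta$ and $\nabla_k\Delta$ have no common zero. Fix such a $\beta$.

If $\Phi=\Delta=0$, then $\lambda=T$ and $\nabla_k\Phi=-\nabla_k\Delta\ne0$. Thus every solution has $\Delta\neq0$, and so $\partial_\lambda\Phi=2(\lambda-T)\ne0$.

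Cover the set $\{k\mid\Delta\ne0\}$ by countably many balls contained in it, and choose a holomorphic square root $R$ of $\Delta$ on each. These choices do not depend on $t$. On each ball, $\Phi=(\lambda-T-R)(\lambda-T+R)$, and exactly one factor vanishes at a solution. There $k$ is a critical point of the corresponding branch $T\pm R$, and $\Hess_k\Phi$ is a non-zero multiple of $\Hess(T\pm R)$. By Lemma \ref{L:cos}, for almost every $t\in\C^2$ all these branches are Morse.

Finally, $\Phi$ and its derivatives are polynomials in $\alpha$, $\lambda$, and $z_j^{\pm1}$. By Chevalley's theorem (projections of constructible sets are constructible \cite[Theorem 3.16]{Harris}), the exceptional $\alpha$ form a constructible set. It is null by Fubini's theorem, so it lies in a proper algebraic subset.
\end{proof}

\section{Conclusions and final remarks}\label{S:remarks}

\begin{enumerate}
\item The non-degeneracy argument is not restricted to two atoms or two dimensions. Consider any $\Z^n$-periodic graph in which every vertex $x$ is adjacent to $x+e_1,\dots,x+e_n$. Adding $t_j/2$ to the weights of all edges $x\sim x+e_j$ adds $\sum t_j(1-\cos k_j)I$ to $L_\alpha(k)$. Apply Lemma \ref{L:cos} to each band function on the open set where it is a simple eigenvalue, and then the Fubini and Tarski--Seidenberg theorems as above. It follows that, for weights outside a proper algebraic subset, every critical point at which the eigenvalue is simple is non-degenerate.

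\item Adding new orbits of edges to $\G$ changes $X,Y,Z$ only by terms independent of $t$ and $\beta$, which does not affect the proof of Lemma \ref{L:touch}. So parts (i) and (ii) of Theorem \ref{T:main} hold for every such larger graph.

\item The method needs the cosine perturbation to be available within the family. It is not available when only a potential varies, as in the counterexample of \cite{FK}. The method also does not count critical points, so it does not recover the number $32$ found in \cite{DKS}.
\end{enumerate}

\end{document}
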